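\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newcommand{\arr}{\mathrm{arr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Nearly Optimal Bounds for Online $k$-Frame Throughput\\ Maximization in Network Switches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the order-respecting $k$-frame throughput maximization problem ($k$-OFTM). A switch with a FIFO buffer of size $B$ receives frames split into $k$ packets, and a frame counts only if all its packets are transmitted. Kawahara, Kobayashi and Miyazaki gave an algorithm for $B\ge 2k$ whose competitive ratio tends to $10k+2$ as $B$ grows. They also gave a deterministic lower bound tending to $2k-1$ and a randomized lower bound of $k-1$.

We determine the ratio for large buffers up to an additive constant. We give a deterministic algorithm with ratio $3k+O(k^2/B)$ for all $B\ge2k$, and a lower bound of $3k-7/2$ for all $k\ge3$ and all $B$ that holds even for randomized algorithms. For deterministic algorithms we show that a term of order $k^2/B$ is necessary, up to an additive constant. We also show that the optimal deterministic ratio is $\Theta(k(2k-B+1))$ when $k\le B\le 2k$. Hence the hypothesis $B\ge 2k$ is essentially necessary for a ratio linear in $k$.
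\end{abstract}

\section{Introduction}

A switch that receives packets faster than it can forward them stores them in a buffer, and it must discard some of them when the buffer is full. Since the work of Aiello et~al.~\cite{AMRR}, rules for choosing these packets have been evaluated by competitive analysis, which compares an online rule with one that knows the future. Goldwasser~\cite{G} surveys the area.

Most of this literature gives each packet a value of its own. Often, however, a packet is a fragment of a larger frame and is useless without the other fragments. Kesselman, Patt-Shamir and Scalosub~\cite{KPS} modeled this by frames of $k$ packets, with the goal of maximizing the number of frames transmitted in full. No deterministic algorithm has a bounded ratio on arbitrary inputs. They therefore introduced \emph{order-respecting} inputs, in which the $j$th packets of the frames arrive in the same order for every $j$. For this problem, $k$-OFTM, they obtained a ratio of $O(k^2)$ whenever $B\ge k$.

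The best bounds known to us for $k\ge3$ are due to Kawahara, Kobayashi and Miyazaki~\cite{KKM}. Their algorithm {\sc Middle-Drop and Flush} has ratio at most $\frac{5B+\lfloor B/k\rfloor-4}{\lfloor B/2k\rfloor}$ for $B\ge2k$. They proved lower bounds of $\frac{2B}{\lfloor B/(k-1)\rfloor}+1$ for deterministic algorithms and $k-1$ for randomized ones. For large $B$, this leaves a factor of about five in the deterministic case and about ten in the randomized case.

\subsection{Our Results}

(i) We design a deterministic algorithm {\sc Clocked Middle-Drop} ($CM$) for $B\ge7k$. Its competitive ratio is at most
\[
\frac{B}{\lfloor (B-4k)/(3k)\rfloor}=3k+O(k^2/B)
\]
(Theorem~\ref{thm:main}). Simpler algorithms achieve $\frac{2B}{\lfloor B/2k\rfloor}$ for every $B\ge2k$, and $2B(2k-B+1)+1$ for $k\le B<2k$ (Theorem~\ref{thm:small}). In particular, the upper bound of \cite{KKM} is improved throughout its range.

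(ii) For deterministic algorithms, we prove a lower bound of $B(2k-4-B)/2$ when $B<2k-4$, and of $3k-6+k^2/(2B)$ when $B\ge 2k$ and $k$ is large (Theorem~\ref{thm:det}).

(iii) For randomized algorithms against an oblivious adversary, we prove a lower bound of $3k-7/2$ for every $k\ge3$ and every $B$ (Theorem~\ref{thm:rand}).

Together, these results show that the optimal deterministic ratio is
\[
\begin{cases}
3k+\Theta(k^2/B)\pm O(1) & \text{if } B\ge 2k,\\
\Theta(k(2k-B+1)) & \text{if } k\le B\le 2k.
\end{cases}
\]
For $B=\Omega(k^2)$, the optimal ratio is $3k\pm O(1)$ with or without randomization. For $k\le B\le(2-\epsilon)k$, the quadratic bound of \cite{KPS} has the right order. We do not determine the exact additive constant: as $B\to\infty$, our bounds are $3k-7/2$ and $3k$.

\subsection{Used Techniques}

The constant 3 arises as follows. An online algorithm cannot see the order of frames whose first packets arrive together. An adversary can use this to create a run of $2B$ frames that $OPT$ completes and the algorithm has already lost. It can then alternate such runs with bursts, in each of which $OPT$ gains $B$ more frames. About $k$ bursts, with different packet indices, can occur simultaneously, so the algorithm keeps only about $B/k$ frames in one of them. Our lower bounds combine two ideas from \cite{KKM}, namely hiding $OPT$'s frames in ties and staggering groups of frames. The additional idea is to alternate runs and bursts, and to reuse the results as material for later bursts.

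For the upper bound we keep the middle-drop idea of \cite{KKM}, but we use no blocks and no flushes. We maintain an invariant on \emph{every} interval of frames: $OPT$ has at most a fixed multiple of our surviving frames there, plus about $2B$. With a static partition of the buffer, this gives a ratio of about $4k$. The extra $k$ is lost on bursts that last up to $B$ phases, during which $OPT$ can accept $2B$ packets. To recover it, $CM$ lends space from indices that have recently transmitted to indices that are waiting. The accounting uses one counter per index, in the spirit of virtual clocks~\cite{Z}. The main difficulty is that a frame may be dropped after one of its packets has been transmitted, which could invalidate this accounting.

\subsection{Related Results}

For $k=2$, Kawahara and Kobayashi~\cite{KK} showed that the optimal deterministic ratio is 3. For $B\le k-2$, it is unbounded~\cite{KKM}. Packet dependencies have also been studied for several interleaved streams~\cite{SML}, as an online set packing problem~\cite{EHM}, and with deadlines in place of a bounded buffer~\cite{MS}. None of our proofs depends on these results.

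\section{Model Description and Notation}

We use the model of \cite{KKM}. Time consists of phases $0,1,2,\ldots$. In the \emph{arrival subphase} of a phase, the algorithm sees the new packets, together with their frames and indices. It may reject new packets and preempt stored ones, and it appends the accepted packets to a FIFO queue of capacity $B$ in an order of its choice. In the \emph{delivery subphase}, the head of the queue, if any, is transmitted. For convenience, our algorithms first append packets and then remove some. The actual algorithm accepts only those that remain.

The $j$-packet of a frame $f$ arrives in phase $\arr_j(f)$, where $\arr_1(f)\le\dots\le\arr_k(f)$. An input is \emph{order-respecting} if there is a linear order $\prec$ on its frames along which every $\arr_j$ is nondecreasing. This order is not given to the algorithm, and frames tied at one index may be separated at another.\footnote{Read literally, the definition in \cite{KKM} forces ties to persist. Both lower bound constructions of that paper violate this reading and satisfy ours. Our upper bounds hold under either reading. Our lower bounds, like theirs, use the reading given here.} Intervals $[u,v]$ of frames refer to $\prec$.

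A frame is \emph{valid} if none of its packets has been rejected or preempted so far. In particular, frames that have not yet begun to arrive are valid. A frame is \emph{completed} if all its packets are transmitted. To \emph{drop} a frame is to remove its packets from the queue and to reject its future packets.

Let $O$ be the set of frames completed by an optimal offline algorithm $OPT$. An algorithm is \emph{$\rho$-competitive} if, on every input, it completes at least $|O|/\rho$ frames (in expectation, if it is randomized). We use two elementary facts. At most $B+\ell-1$ packets of frames in $O$ arrive in any $\ell$ consecutive phases. A packet that is in the queue in phase $t$ arrived no earlier than phase $t-B+1$.

During phase $t$, let $P_j=\{f:\arr_j(f)\le t\}$. This is an initial segment of $\prec$, and $P_1\supseteq\dots\supseteq P_k$. The \emph{rank} of a frame is
\[
r(f)=\arr_1(f)+\sum_{j=2}^k\min\{\arr_j(f),t+1\}.
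\]
An online algorithm knows the ranks of the frames in $P_1$. We write $f<g$ for $r(f)<r(g)$. Every term of the rank is nondecreasing along $\prec$, which gives the following properties.
\begin{itemize}
\item If $f<g$, then $f\prec g$, and $f<g$ remains true in all later phases.
\item If $\arr_j(f)<\arr_j(g)$, and either $j=1$ or $f\in P_j$, then $f<g$.
\end{itemize}

\section{Upper Bound}

In Secs.~\ref{sec:alg}--\ref{sec:analysis} we assume $B\ge7k$. Smaller buffers are treated in Sec.~\ref{sec:small}.

\subsection{Algorithm}\label{sec:alg}

Put
\[
a=\left\lfloor\frac{B-k}{3k}\right\rfloor\ge2,\qquad \alpha=\frac{B}{a-1}\ge 1 .
\]
The \emph{slot} of phase $t$ is $\lfloor t/\alpha\rfloor$. We write $T$ for the current slot, and $s_j(f)$ for the slot in which the $j$-packet of $f$ arrives. The slot of a packet is its arrival slot.

A \emph{group} consists of the queued packets that have the same index and arrived in the same phase. A nonempty group is \emph{open} if one of its original members has been transmitted. Groups will be contiguous in the queue, so an open group is always at the head. For each index $j$ we use four quantities:
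\begin{itemize}
\item $m_j$ is the number of $j$-packets in the queue.
\item $h_j$ is the slot of the oldest of them, or $T$ if $m_j=0$.
\item $\nu_j=\min\{a,n\}$ if there is an open group of $n$ $j$-packets, and $\nu_j=0$ otherwise.
\item $e_j$ is an integer \emph{clock}, initially $0$.
\end{itemize}
Index $j$ is \emph{overloaded} if $m_j+e_j>3a+T$, or if for some $S\le T$ more than $3a+T-S$ queued $j$-packets have slot at least $S$.

\medskip
\noindent\rule{\textwidth}{0.4mm}\\
{\bf Clocked Middle-Drop}\\[-2mm]
\rule{\textwidth}{0.1mm}\\
{\bf Step 1.} Append all arriving packets of valid frames, in increasing order of index. Reject the others.\\
{\bf Step 2.} For $i=1,\ldots,k$ in this order, do the following while $i$ is overloaded. List the $m_i$ frames that have an $i$-packet in the queue by nondecreasing rank, and drop the frame in position
\[
x=\max\{m_i-2a,\ \nu_i+1\}.
\]
This is called a \emph{drop at index $i$}.\\
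{\bf Clock rule.} A $j$-packet is \emph{retired} when it is transmitted, or when a drop at an index $i>j$ removes it from an open group. Just after a $j$-packet of slot $h$ is retired, set
\[
e_j:=\min\{\max\{e_j,h\}+1,\ h+2a-\nu_j\},
\]
using the new value of $\nu_j$.\\[-2mm]
\rule{\textwidth}{0.1mm}

\subsection{Overview of the Analysis}\label{sec:overview}

For the analysis, add two sentinels $\bot$ and $\top$ as the first and last frames. They have no packets and are not valid. The ranks and slots of $\bot$ and $\top$ are $-\infty$ and $+\infty$, respectively. We put $\bot$ in every $P_j$ and $\top$ in none.

Give weight $1/\alpha$ to each frame of $O$, weight $a$ to each sentinel, and weight $0$ to every other frame. Write $\wt(J)$ for the weight of a set $J$. The slots $S,\ldots,S'$ contain fewer than $\alpha(S'-S+1)+1$ phases, and $B/\alpha=a-1$. Hence
\begin{equation}\label{eq:window}
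\text{the frames with a packet in slots $S,\ldots,S'$ weigh at most } a+S'-S.
\end{equation}
For a set $J$ of frames, define
\[
U(J)=\min_{S\le T}\Big(T-S+\wt\{f\in J:\text{no packet of $f$ has so far arrived in a slot}\ge S\}\Big).
\]
This quantity has three properties.
\begin{itemize}
\item[(U1)] $\wt(J)-a\le U(J)\le\wt(J)$.
\item[(U2)] $U(J\cup J')\le U(J)+U(J')$.
\item[(U3)] If a packet of every frame of $J$ has arrived in a slot $\ge S$, then $U(J)\le T-S$.
\end{itemize}
The lower bound in (U1) follows from \eqref{eq:window}. For (U2), use the smaller of the two minimizing slots. The other claims are immediate.

Let $P_j(u)=\{g\in P_j:u\preceq g\}$. We count valid frames in three ways:
\begin{itemize}
\item $I(u,v)$ is the number of valid $g$ with $u<g<v$.
\item $N_j(u)$ is the number of valid $g>u$ in $P_j$.
\item $\tr_j(u)$ is the number of valid $g>u$ whose $j$-packet has been transmitted.
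\end{itemize}
We will prove that $CM$ maintains two invariants:
\begin{align}
\wt([u,v])&\le I(u,v)+2a &&\text{for all } u\preceq v, \tag{I1}\\
U(P_j(u))&\le \tr_j(u)+2a+T-e_j &&\text{for all } j \text{ and } u. \tag{I2}
\end{align}
This is done in Lemmas~\ref{lem:I1} and~\ref{lem:I2}. Lemma~\ref{lem:space} shows that at most $B$ packets remain after Step~2.

At the end of the input, every valid frame is completed. Thus (I1) for $u=\bot$ and $v=\top$ says that $CM$ completes at least $|O|/\alpha$ frames. Since $a-1=\lfloor(B-4k)/(3k)\rfloor$, we obtain the following theorem.

\begin{THM}\label{thm:main}
For $B\ge7k$, the competitive ratio of $CM$ is at most $\frac{B}{\lfloor (B-4k)/(3k)\rfloor}$. For $B\ge14k$, this is at most $3k+42k^2/B$.
\end{THM}

\subsection{Analysis of $CM$}\label{sec:analysis}

The lemmas are proved by a joint induction on time. In particular, we may assume that the queue fitted in the buffer in all earlier phases. Every queued packet is then at most $B-1$ phases old, so
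\begin{equation}\label{eq:age}
T-h_j\le a .
\end{equation}
We begin with some properties of the clocks. Let $n_j(S',S)$ be the number of queued $j$-packets whose slots lie in $[S',S]$.

\begin{LMA}\label{lem:clock}
(a) $e_j\le h_j+2a-\nu_j$ at all times.

(b) A drop at an index $i\le j$ does not change $\nu_j$.

(c) Except between Step~1 and the end of iteration $j$ of Step~2, all slots $h_j\le S'\le S\le T$ satisfy
\[
n_j(S',S)\le 3a+S-S'\quad\text{and}\quad n_j(h_j,S)+e_j\le 3a+S .
\]
\end{LMA}

\begin{proof}
(a) This holds initially and after each retirement. The value $h_j$ never decreases, and $\nu_j$ increases only at a retirement.

(b) If $i<j$, a frame in an open group of $j$-packets has no $i$-packet in the queue, because that packet would be ahead of the group. If $i=j$, the frames of the open group come first in the list. Since $x>\nu_j$, one of them is dropped only if the group has more than $a$ members.

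(c) For $S=T$, the inequalities hold at the end of iteration $j$, because $j$ is then not overloaded. Step~1 affects only $S=T$. Removing a packet can do harm only through the clock rule, and no $j$-packet is retired in the excepted period. Before a packet of slot $h=h_j$ is retired, we have $n_j(h,S)+\max\{e_j,h\}\le3a+S$. The retirement lowers the count by one and makes the clock at most $\max\{e_j,h\}+1$.
\end{proof}

\begin{LMA}\label{lem:floor}
If (I1) holds, then for all $j$, $u$ and $S\le T$,
\[
U(P_j(u))\le |\{g\text{ valid}: g>u,\ s_j(g)<S\}|+2a+T-S .
\]
In particular, (I2) holds with $h_j$ in place of $e_j$.
\end{LMA}

\begin{proof}
The frames of $P_j(u)$ with $s_j<S$, if there are any, form an interval $[u,v]$. Bound this part by (U1) and (I1), bound the rest by (U3), and add the bounds by (U2). For the last claim, note that every valid frame with $s_j<h_j$ has had its $j$-packet transmitted.
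\end{proof}

The next lemma shows that an overloaded index has a surplus even after the drop.

\begin{LMA}\label{lem:drop}
Suppose that (I1) and (I2) hold just before a drop at index $i$. Then position $x$ exists. If $f$ is the dropped frame, then just after the drop
\[
U(P_i(u))\le N_i(u)-a\qquad\text{for every } u<f .
\]
\end{LMA}

\begin{proof}
Let $m,h,\nu,e$ be the values for index $i$ before the drop. If $m+e>3a+T$, then Lemma~\ref{lem:clock}(a) gives $m-\nu-1\ge a+T-h$. If $i$ is overloaded for the other reason, then $m\ge3a+1$, and so $m-\nu-1\ge2a$. In both cases \eqref{eq:age} gives
\[
m-x=\min\{2a,\ m-\nu-1\}\ge a+T-h .
\]
In particular, position $x$ exists.

Suppose that $s_i(u)\ge h$. Then $U(P_i(u))\le T-h$ by (U3). The $m-x$ frames that follow $f$ in the list are counted in $N_i(u)$, and the claim follows.

Now suppose that $s_i(u)<h$. Then all listed frames have larger rank than $u$, so $N_i(u)=\tr_i(u)+m-1$ after the drop. If $m+e>3a+T$, then (I2) gives
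\[
U(P_i(u))\le\tr_i(u)+m-1-a ,
\]
as required. Otherwise, for some $S$, at least $3a+T-S$ listed frames with $s_i\ge S$ survive the drop. Lemma~\ref{lem:floor}, applied with this $S$ before the drop, gives the claim.
\end{proof}

\begin{LMA}\label{lem:I1}
$CM$ maintains (I1).
\end{LMA}

\begin{proof}
Initially every real frame is valid. The frames of $[u,v]$ whose 1-packets arrive strictly between those of $u$ and $v$ are counted in $I(u,v)$, and each weighs at most 1. The remaining frames weigh at most $a$ at each end. Thus (I1) holds initially.

The passage of time can only increase $I(u,v)$. It remains to consider the drop of a frame $f$ at an index $i$, and a pair $u<f<v$. By Lemma~\ref{lem:drop} and (U1), we have $\wt(P_i(u))\le N_i(u)$ after the drop.

\emph{Case 1: $v\notin P_i$.} Let $u'$ be the first frame outside $P_i$. Since $f<u'$, the drop does not affect (I1) for $[u',v]$. Hence
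\[
\wt([u,v])\le N_i(u)+I(u',v)+2a\le I(u,v)+2a .
\]

\emph{Case 2: $v\in P_i$, and every valid $g\in P_i$ with $r(g)\ge r(v)$ has its $i$-packet in the queue.} These frames follow $f$ in the list, so there are at most $m_i-x\le2a$ of them. Hence $\wt([u,v])\le N_i(u)\le I(u,v)+2a$.

\emph{Case 3: $v\in P_i$, and the $i$-packet of some valid $g$ with $r(g)\ge r(v)$ has been transmitted.} The ranks give $\arr_i(f)\le\arr_i(v)\le\arr_i(g)$, and the FIFO rule gives $\arr_i(g)\le\arr_i(f)$. Thus the $i$-packet of $f$ was in an open group, and $s_i(v)=s_i(f)$. This group comes first in the list and has at least $x>\nu_i$ members. Therefore $\nu_i=a$, and at least $a$ frames precede $f$ in the list.

By \eqref{eq:window}, the frames of $[u,v]$ with $s_i=s_i(f)$ weigh at most $a$. If there are no other frames in $[u,v]$, we are done. Otherwise the others form an interval $[u,v']$, for which (I1) is unaffected. The first $a$ listed frames are counted in $I(u,v)$ but not in $I(u,v')$. Hence
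\[
\wt([u,v])\le I(u,v')+3a\le I(u,v)+2a. \qedhere
\]
\end{proof}

\begin{LMA}\label{lem:I2}
$CM$ maintains (I2).
\end{LMA}

\begin{proof}
Initially $P_j=\{\bot\}$ and $T=e_j=0$, so (I2) holds. When a new phase begins, $U$ of a fixed set grows by at most the increase of $T$. The frames that join $P_j$ add nothing, by (U2) and (U3). Also, $\tr_j(u)$ does not decrease. So (I2) is preserved.

We first note what happens when the $j$-packet of a frame $f$ is retired and $u<f$ \emph{fails}. Then $s_j(u)\ge s_j(f)$, and the new clock is at most $s_j(f)+2a$. By (U3),
\begin{equation}\label{eq:late}
U(P_j(u))\le T-s_j(f)\le 2a+T-e_j .
\end{equation}

\emph{Transmissions.} Suppose that the $j$-packet of $f$ is transmitted. By \eqref{eq:late}, we may assume $u<f$. Before the transmission, Lemma~\ref{lem:floor} shows that (I2) holds with $\max\{e_j,h_j\}$ in place of $e_j$. The new clock exceeds this value by at most one, and $\tr_j(u)$ increases by one. So (I2) is preserved.

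\emph{Drops.} Suppose that $f$ is dropped at index $i$. If $j\ge i$, the $j$-packet of $f$ has not been transmitted, so neither $\tr_j$ nor $e_j$ changes. Let $j<i$. If $u<f$ fails, then $\tr_j(u)$ is unchanged, and either $e_j$ is unchanged or \eqref{eq:late} applies. So (I2) holds for all such $u$.

Let $u<f$, and evaluate all quantities after the drop. Let $u'$ be the first frame outside $P_i$, so that $P_j(u)=P_i(u)\cup P_j(u')$. Let $n$ be the number of frames of $P_i$ that have a $j$-packet in the queue.

If $n=0$, then $N_i(u)+\tr_j(u')\le\tr_j(u)$. We have already proved (I2) for $u'$. Adding it to Lemma~\ref{lem:drop} by (U2) gives (I2) for $u$.

If $n>0$, let $S$ be the largest slot of these $n$ packets. Every frame of $P_j(u')$ has $s_j\ge S$, so $U(P_j(u'))\le T-S$. Iteration $j$ of Step~2 is over, so Lemma~\ref{lem:clock}(c) gives $n\le3a+S-e_j$. Finally, $N_i(u)\le\tr_j(u)+n$. By Lemma~\ref{lem:drop} and (U2),
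\[
U(P_j(u))\le(\tr_j(u)+n-a)+(T-S)\le\tr_j(u)+2a+T-e_j. \qedhere
\]
\end{proof}

It remains to show that the space lent to some indices is covered by the others.

\begin{LMA}\label{lem:space}
At most $(3a+1)k\le B$ packets are in the queue after Step~2.
\end{LMA}

\begin{proof}
Let $E_j(t)$ and $m_j(t)$ be the values of $\max\{e_j,h_j\}$ and $m_j$ after Step~2 of phase $t$. Lemma~\ref{lem:clock}(c) gives
\begin{equation}\label{eq:allow}
m_j(t)+E_j(t)\le3a+T .
\end{equation}
Put $\kappa=k/\alpha=k(a-1)/B\le1/3$. Since $kT\le\kappa t$, it suffices to prove
\begin{equation}\label{eq:sum}
\sum_jE_j(t)\ge\kappa t-k .
\end{equation}
If the queue is empty, or if its head arrived in phase $t$, then $E_j(t)\ge T$ for all $j$, and \eqref{eq:sum} holds.

Otherwise, let the head have arrived in phase $t_0<t$, in slot $T_0$. Consider the period from the end of Step~2 of phase $t_0$ to the end of Step~2 of phase $t$. Exactly $t-t_0$ packets are transmitted in this period. Let $w_j$ of them be $j$-packets. Every packet retired in the period was in the queue at its beginning. Hence $w_j\le m_j(t_0)$, and by \eqref{eq:age} every such packet has slot at least $T_0-a$. We claim that
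\begin{equation}\label{eq:gain}
E_j(t)\ge\min\{E_j(t_0)+w_j,\ T_0+a\}.
\end{equation}

Call a retirement \emph{capped} if it leaves $e_j=h+2a-\nu_j$. Suppose first that no retirement of a $j$-packet in the period is capped. Then each of them sets the clock to $\max\{e_j,h_j\}+1$, and so $E_j(t)\ge E_j(t_0)+w_j$.

Otherwise, consider the last capped retirement in the period. By Lemma~\ref{lem:clock}(b), the value $\nu_j$ of an open group changes only at retirements, and it falls by at most one each time. Thus a capped retirement makes all later retirements from the same group capped. There are therefore two possibilities.
\begin{itemize}
\item The last capped retirement emptied its group. It then left $e_j=h+2a\ge T_0+a$.
\item Its group is still open at the end of the period. Then $h=T_0$, and it left $e_j\ge T_0+a$.
\end{itemize}
The later retirements only increase $e_j$. This proves \eqref{eq:gain}.

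Put $z_j=E_j(t_0)+w_j-T_0$. By \eqref{eq:allow} at phase $t_0$, we have $z_j\le3a$. Also $E_j(t)\ge h_j\ge T_0$. Hence
\[
E_j(t)-T_0\ge\max\{0,\min\{z_j,a\}\}\ge z_j/3 .
\]
Now sum over $j$, and use \eqref{eq:sum} for $t_0$ together with $kT_0\ge\kappa t_0-k$:
\[
\sum_jE_j(t)\ge\frac23kT_0+\frac13\sum_jE_j(t_0)+\frac{t-t_0}{3}\ge\kappa t_0-k+\kappa(t-t_0). \qedhere
\]
\end{proof}

\subsection{Smaller Buffers}\label{sec:small}

For smaller buffers, a static partition suffices.

\begin{THM}\label{thm:small}
(a) For $B\ge2k$, there is a deterministic algorithm with competitive ratio at most $\frac{2B}{\lfloor B/2k\rfloor}$.

(b) For $k\le B<2k$, there is one with competitive ratio at most $2B(2k-B+1)+1$.
\end{THM}

\begin{proof}
(a) Put $c=\lfloor B/2k\rfloor$. Append all arriving packets of valid frames. While some index $j$ has more than $2c$ queued packets, list their frames by rank and drop the $(c+1)$st. At most $2ck\le B$ packets remain.

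Give weight $c/(2B)$ to each frame of $O$ and weight $c/2$ to each sentinel. We show that $\wt([u,v])\le I(u,v)+c$ for all $u\preceq v$. Taking $u=\bot$ and $v=\top$ at the end of the input then proves (a). The inequality holds initially, as in Lemma~\ref{lem:I1}.

Suppose that $f$ is dropped at index $j$, and let $u<f<v$. The frames whose $j$-packets arrived in the last $B$ phases form an interval $W$ of weight at most $c$. This interval contains all listed frames. Bound the parts of $[u,v]$ before and after $W$ by the invariant. Each nonempty part contributes an extra term $c$. If the part before $W$ is nonempty, the $c$ frames preceding $f$ in the list are counted in $I(u,v)$ and pay for its term. Likewise, the at least $c$ frames following $f$ pay for the part after $W$. Only the weight of $W$ is left, so the invariant is preserved.

(b) Put $d=2k-B$. We reserve one buffer position for each index $j\le d$ and two for each other index.

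Let $F_0$ be the set of all frames, and process the indices in increasing order in each phase. For $j\le d$, accept one arriving $j$-packet of a frame of $F_{j-1}$, if there is one and no $j$-packet was accepted in the preceding $B-1$ phases. Choose a frame with the earliest 1-packet, and drop the other candidates. Let $F_j$ be the set of frames accepted in this way. The queue never holds two $j$-packets. The frames of $F_1$ have distinct values of $\arr_1$, so the algorithm knows their order. For $j>d$, append the $j$-packets of valid frames, and while at least three are queued, drop the second of their frames in this order.

We claim that, for $1\le j\le d$, an interval $J$ disjoint from $F_j$ contains at most $(2j+1)B$ frames of $O$. Let $p$ be the last frame of $F_j$ before $J$, if there is one.

For $j=1$, each frame of $J$ either arrives in the $B$ phases starting at $\arr_1(p)$, or arrives together with the first frame of $F_1$ after $J$. This gives at most $2B+B$ frames of $O$.

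For $j\ge2$, consider the part of $J$ up to its last frame of $F_{j-1}$. Its $j$-packets arrive in the $B$ phases starting at $\arr_j(p)$, so it contains at most $2B$ frames of $O$. The rest of $J$ is disjoint from $F_{j-1}$, and the claim follows by induction.

Call an interval a \emph{hole} if it contains no undropped frame of $F_d$. After a drop at an index $j>d$, the new hole lies between two frames with queued $j$-packets, so it contains at most $2B$ frames of $O$. Hence every hole contains at most $(2d+1)B$ frames of $O$. The first frame of $F_1$ is never dropped, and at most $B$ frames of $O$ precede it. If $n\ge1$ frames are completed, then
\[
|O|\le B+n+n(2d+1)B\le n\big((2d+2)B+1\big). \qedhere
\]
\end{proof}

The bound in (a) is at most $8k$. Together with Theorem~\ref{thm:main}, it gives the ratio $3k+O(k^2/B)$ for every $B\ge2k$.

\section{Lower Bound for Deterministic Algorithms}

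We first fix conventions for this section and the next. The adversary arranges the frames from left to right, and for each $j$ it releases the $j$-packets in that order. Its inputs are therefore order-respecting. A frame is at \emph{level} $j$ if exactly its first $j$ packets have been released.

A \emph{step} releases packets in one phase and is followed by $B$ empty phases. An algorithm transmits at most $B$ packets of a step, and $OPT$ can transmit any $B$ of them. Packets are released \emph{quietly} if each has its own step. Any initial segment of the frames can be raised quietly to any level.

To \emph{finish on} an interval $J$, the adversary first raises all frames quietly to level at least $k-1$. It then releases the missing $k$-packets: those left of $J$ in one step, those of $J$ quietly, and those right of $J$ in one step. This lets the algorithm complete at most $2B$ further frames outside $J$.

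\begin{THM}\label{thm:det}
(a) If $B<2k-4$, every deterministic algorithm has competitive ratio at least $B(2k-4-B)/2$.

(b) If $k$ is sufficiently large and $B\ge2k$, every deterministic algorithm has competitive ratio at least $3k-6+k^2/(2B)$.
\end{THM}

Both parts follow from the next lemma. Informally, $g_j$ is the largest lead that $OPT$ can build up repeatedly in an interval of frames before index $j$ is released.

\begin{LMA}\label{lem:fix}
Let $k\ge3$, let $ALG$ be deterministic and $\rho$-competitive with $\rho$ rational, and let $B'\in[B,2B]$ be an integer. There are numbers $2B=g_2\le\dots\le g_k$ and a random vector $(w_2,\ldots,w_{k-1})$ of nonnegative integers with $\sum_j w_j\le B'$ such that, for every $j\in[2,k-1]$:
\begin{itemize}
\item[(i)] $\rho\,\mathbb E[w_j]\ge g_j+B'$;
\item[(ii)] with probability one, $g_{j+1}\ge\max\{2g_j+B'-\rho w_j,\ g_j+B'-\rho\lfloor w_j/2\rfloor\}$.
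\end{itemize}
\end{LMA}

\begin{proof}
The adversary \emph{marks} frames that it reserves for $OPT$. A \emph{gap} is an interval of $2B$ marked frames, none of which is valid for $ALG$. To create a gap, release $2B$ 1-packets in each of two successive steps. From each step, mark $B$ frames whose packets $ALG$ does not transmit. Place them at the right end of the first batch and at the left end of the second.

A \emph{piece} is an interval that contains a gap. Its \emph{value} is its number of marked frames minus $\rho$ times its number of valid frames. The passage of time cannot decrease this value.

A \emph{position of type $g=(g_2,\ldots,g_k)$ and width $n$} is an input prefix with the following properties.
\begin{itemize}
\item No $k$-packet has been released, and $OPT$ can transmit all released packets of marked frames.
\item There are disjoint intervals, called rows $k,k-1,\ldots,2$ from left to right. Row $j$ is at level $j-1$ and contains $n$ disjoint pieces of value at least $g_j$.
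\end{itemize}
Consider only types with entries in $\mathbb Z+\rho\mathbb Z$ that satisfy $g_2=2B$ and $g_j\le g_{j+1}\le2g_j+B'$. There are finitely many such types. Call a type \emph{attainable} if the adversary can reach positions of that type with arbitrarily large width. The constant type is attainable, using gaps as pieces. Fix an attainable type $g$ with the largest sum of entries.

Take a position of type $g$ and width $3N+1$. In each row $j\le k-1$, call the first $2N+1$ pieces $H_0,\ldots,H_{2N}$, and keep the others in reserve. For $1\le i\le N$, the $i$th \emph{core} of the row consists of the frames strictly between $H_{2i-2}$ and $H_{2i}$. Its \emph{inner set} consists of the first $B'$ frames of a gap in $H_{2i-1}$. Cut the core just after the $B$th frame of its inner set.

The adversary now creates $N$ \emph{conflicts}. The $i$th conflict releases the $j$-packets of the $i$th core of row $j$, for all $j\in[2,k-1]$ together. The parts before the cuts arrive in one phase, and the parts after the cuts arrive $B'-B$ phases later. Then $B$ empty phases follow. All other packets needed to raise each row $j$, up to the end of $H_{2N}$, to level $j$ are released quietly in their proper places.

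In each conflict, $OPT$ can transmit any one inner set, while $ALG$ transmits at most $B'$ packets. Let $w_j(i)$ be the number of $j$-packets that $ALG$ transmits in conflict $i$. Along a subsequence of $N\to\infty$, the empirical distribution of the vectors $w(i)$ converges. Let $w$ have the limit distribution.

(i) Finish on the interval from $H_0$ to $H_{2N}$ in row $j$. $OPT$ can complete the marked frames of the even pieces and all inner sets of this row. $ALG$ completes at most $2B+\sum_iw_j(i)$ frames besides the valid frames of the even pieces. Competitiveness gives
\[
(N+1)g_j+NB'\le\rho\Big(2B+\sum_iw_j(i)\Big).
\]
Divide by $N$ and pass to the limit.

(ii) Fix an outcome $w$ of positive probability. Suppose that the maximum $g^*$ in (ii) exceeds $g_{j+1}$. This outcome occurs in $\Omega(N)$ conflicts $i$, and we keep $\Omega(N)$ of them that have the same parity. Unmark all frames in all cores, except the inner sets of row $j$ in the conflicts kept. The marked frames remain feasible for $OPT$.

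For a kept conflict $i$, the interval from $H_{2i-2}$ to $H_{2i}$ has value at least $2g_j+B'-\rho w_j$. The inner set has no valid frame, so one of the two sides of it in the core has at most $\lfloor w_j/2\rfloor$ valid frames. That side, together with the inner set and the adjacent even piece, has value at least $g_j+B'-\rho\lfloor w_j/2\rfloor$. We thus obtain $\Omega(N)$ disjoint pieces at level $j$, each of value at least $g^*$.

Let $j'$ be the largest index with $g_{j'}<g^*$. Distribute the new pieces among new rows $j',\ldots,j+1$, and raise these rows and the frames to their left quietly as needed. Use the reserves for the other rows, and keep row $k$ if $j'<k$. The levels of those rows are unaffected, since the rows above $j'$ are already at level at least $j'$.

We reach a position of width $\Omega(N)$ whose type is obtained from $g$ by raising $g_{j+1},\ldots,g_{j'}$ to $g^*$. Since $g^*\le2g_j+B'$, this is one of the types under consideration. It is attainable, which contradicts the choice of $g$.
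\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
It suffices to bound every rational $\rho$ for which $ALG$ is $\rho$-competitive. Put $m=k-2$.

(a) Apply Lemma~\ref{lem:fix} with $B'=B$, and put $d=2m-B>0$. Let $F$ be the set of indices $j$ for which $w_j\le1$ has positive probability, and let $D=|F|$. The other indices have $w_j\ge2$, so
\[
\sum_{j\in F}\mathbb E[w_j]\le B-2(m-D)=2D-d .
\]
In particular, $D>0$. By (ii), $g_{j+1}\ge g_j+B$ for every $j\in F$. Hence the $q$th smallest $j\in F$ has $g_j\ge qB$, and (i) gives $\rho(2D-d)\ge BD^2/2$. Since $D^2\ge d(2D-d)$, we obtain $\rho\ge Bd/2$.

(b) For $B>k^2$, the claim follows from Theorem~\ref{thm:rand} below. So assume $B\le k^2$. We may also assume $\rho\le4k$. Put $d=\lceil4\log_2k\rceil$, and let $A$ be the least integer with $B':=(A+1)m-d\ge B$. Then $Am-d<B\le B'\le2B$. Apply Lemma~\ref{lem:fix}, and put $\delta=2B+B'-\rho A$.

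Suppose that $\delta\ge1$. By (i), $\mathbb E[w_j]>A$ for all $j$. Let $F$ be the set of indices $j$ for which $w_j\le A$ has positive probability. The other indices have $w_j\ge A+1$, and $\sum_j w_j\le(A+1)m-d$. Hence $|F|>d$. By (ii), every $j\in F$ satisfies
\[
g_{j+1}-2B\ge2(g_j-2B)+\delta .
\]
So the largest $j\in F$ has $g_j\ge2^d-1\ge k^4-1$. But (i) gives $g_j\le\rho B'\le8k^3$, a contradiction for large $k$.

Therefore $\rho A>2B+B'-1>3Am+m-3d-1$. Since $A<(B+d)/m$, for large $k$ we get
\[
\rho>3m+\frac{m(m-3d-1)}{B+d}\ge3k-6+\frac{k^2}{2B}. \qedhere
\]
\end{proof}

\section{Lower Bound for Randomized Algorithms}

\begin{THM}\label{thm:rand}
For every $k\ge3$ and every $B$, every randomized algorithm has competitive ratio at least $3k-7/2$ against an oblivious adversary.
\end{THM}

\begin{proof}
Let $ALG$ be $\rho$-competitive, and fix large integers $R$, $N$ and $M$. We construct random inputs. The competitive inequality remains true after averaging over them.

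A \emph{batch} consists of $MB$ frames whose 1-packets are released in one step. Its \emph{bundle} is a uniformly random subset of $B$ of these frames. During that step $ALG$ has no information about the bundle, so in expectation it completes at most $B/M$ frames of the bundle.

A \emph{cell} consists of three successive batches, with bundles $D_1,D_2,D_3$ and remainders $C_1,C_2,C_3$. They are arranged in the order
\[
D_1,\ C_1,\ C_2,\ D_2,\ C_3,\ D_3 .
\]
The \emph{core} of the cell is $C_1\cup C_2\cup D_2\cup C_3$. Its two \emph{halves} are $C_1\cup C_2$ and $C_3$.

The input consists of rounds $r=0,1,\ldots,R-1$. Put $N_r=2^rN$. Each round will select one of its rows. Round $r$ proceeds as follows.

First, append rows $k-1,\ldots,2$ from left to right, each with $N_r$ cells. Quietly raise each row $j$ to level $j-1$, and all frames left of it to level at least $j$. If $r\ge1$, release in one step all missing $k$-packets left of the selected row of round $r-1$.

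Next, create $N_r$ steps called \emph{conflicts}. The $n$th conflict releases
\begin{itemize}
\item the 1-packets of $B$ new frames, which are appended on the right and belong to \emph{row 1};
\item the $j$-packets of the $n$th core of row $j$, for every $j\in[2,k-1]$;
\item if $r\ge1$, the $k$-packets of the $n$th of the $2N_{r-1}=N_r$ halves in the selected row of round $r-1$.
\end{itemize}
The remaining $j$-packets of row $j$, and the $k$-packets of the bundles of the previous selected row, are released quietly in their proper places before, between or after the conflicts.

Finally, select the row $j\in[2,k-1]$ from which $ALG$ transmits the fewest packets in these conflicts in expectation. This choice depends on the description of $ALG$ but not on its random choices, so the adversary is oblivious.

Let $BN_rx_r$ be this smallest expectation, and let $BN_rz_r$ be the corresponding expectation for row 1. Let $BN_ry_r$ be the expected number of frames completed by $k$-packets of the conflicts of round $r$, with $y_0=0$. At most $B$ packets of a conflict are transmitted. Also, a frame in a half can be completed only if it survived its conflict in the previous round. Hence
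\begin{equation}\label{eq:budget}
z_r+(k-2)x_r+y_r\le1,\qquad 2y_r\le x_{r-1}\quad(r\ge1).
\end{equation}

After round $r$, the adversary may stop in either of two ways.
\begin{itemize}
\item It may finish on the selected row. Then $OPT$ completes all bundles of all selected rows, because they have at most $B$ packets in each step. This is $3B(2N_r-N)$ frames.
\item It may finish on row 1 of round $r$. Then $OPT$ completes this row and the bundles of the earlier selected rows. This is $B(4N_r-3N)$ frames.
\end{itemize}
In either case, $ALG$ completes at most $(R+1)B$ frames outside these rows. In expectation it completes at most $6BN_r/M$ frames in their bundles. Put $\epsilon=(R+1)/N+6/M$. Dividing the two competitive inequalities by $BN_r$ gives
\[
\rho\Big(x_r+\sum_{i\le r}2^{i-r}y_i+\epsilon\Big)\ge6-3\cdot2^{-r},\qquad
\rho\Big(z_r+\sum_{i\le r}2^{i-r}y_i+\epsilon\Big)\ge4-3\cdot2^{-r}.
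\]

Let $\bar x,\bar y,\bar z$ be the averages of $x_r,y_r,z_r$ over the $R$ rounds. Averaging the two inequalities yields
\[
\rho(\bar x+2\bar y+\epsilon)\ge6-6/R,\qquad\rho(\bar z+2\bar y+\epsilon)\ge4-6/R .
\]
By \eqref{eq:budget}, $2\bar y\le\bar x$, so the first inequality gives $\rho(\bar x+\epsilon)\ge3-3/R$. Again by \eqref{eq:budget},
\[
1\ge\bar z+(k-2)\bar x+\bar y\ge(\bar z+2\bar y)+(k-\tfrac52)\bar x .
\]
Combining these inequalities, we get
\[
\rho(1+k\epsilon)\ge4-\frac6R+\Big(k-\frac52\Big)\Big(3-\frac3R\Big).
\]
Letting $N,M\to\infty$ and then $R\to\infty$ gives $\rho\ge3k-7/2$.
\end{proof}

\end{document}
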